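\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of a superlinear lower bound\\ on the number of 5-holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $P$ of $n$ points in the plane, no three of them collinear.
Five of these points form a \emph{$5$-hole} if they span a convex pentagon
with no point of $P$ inside. We write $h_5(n)$ for the smallest number of
$5$-holes that such a set can have.

Aichholzer et al.\ proved with the help of a computer that
$h_5(n)=\Omega(n\log^{4/5}n)$, and stronger bounds have recently been proved
by hand. We give a simpler proof, which yields $h_5(n)=\Omega(n^{4/3})$.

The proof rests on one structural fact. If a triangle spanned by $P$ has a
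point of $P$ inside, then it meets $\Omega(n)$ lines that pass through two
vertices of a $5$-hole. When $5$-holes are scarce, a few of these lines, chosen
at random, therefore cut $P$ into empty convex polygons, and the largest of
them contains too many $5$-holes.
\end{abstract}

%=====================================================================
\section{Introduction}

A planar point set is in \emph{general position} if no line passes through
three of its points, and in \emph{convex position} if each of its points is a
vertex of its convex hull. The study of subsets in convex position goes back
to Erd\H{o}s and Szekeres~\cite{ES}, who showed in 1935 that every large enough
set in general position has such a subset of any prescribed size.

Erd\H{o}s~\cite{Er} later asked for empty polygons. A \emph{$k$-hole} in a set
$P$ in general position consists of $k$ points of $P$ in convex position whose
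convex hull contains no further point of~$P$. The case $k=5$ was settled by
Harborth. His theorem is the only external result needed for our main bound.

\begin{thm*}[\cite{Ha}, Harborth's Theorem]
Any ten points in general position in the plane contain a $5$-hole.
\end{thm*}

Horton~\cite{Ho} found arbitrarily large sets without $7$-holes, whereas
$6$-holes are unavoidable in large sets, as shown by Gerken~\cite{Ge} and by
Nicol\'as~\cite{Ni07}.

Let $h_k(n)$ denote the least number of $k$-holes determined by $n$ points in
general position. Both $h_3(n)$ and $h_4(n)$ grow quadratically, and the same
is conjectured for $h_5(n)$. B\'ar\'any and Valtr~\cite{BV} proved
$h_5(n)\le 1.0207n^2+o(n^2)$. In the other direction, cutting a set by parallel
lines into groups of ten gives $h_5(n)\ge\lfloor n/10\rfloor$~\cite{BF}, and a
series of improvements of the constant led to $h_5(n)\ge 3n/4-o(n)$~\cite{AFH}.

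Aichholzer et al.~\cite{ABH} obtained the superlinear bound
$h_5(n)=\Omega(n\log^{4/5}n)$ by a long case analysis combined with a computer
search. In 2026, Astudillo-Marb\'an and Sol\'e-Pi~\cite{AS} proved
$h_5(n)=\Omega(n^{20/11})$ and Nicol\'as~\cite{Ni26} independently proved
$h_5(n)=\Omega(n^{3/2})$, in both cases without a computer. Our aim is a
simpler proof rather than a larger exponent. We prove the main theorem
of~\cite{ABH} in the following form.

\begin{thm}\label{thm:main}
Every sufficiently large $n$ satisfies $h_5(n)>n^{4/3}$. Consequently, for some
absolute constant $c>0$, the inequality $h_5(n)\ge cn\log^{4/5}n$ holds
whenever $n\ge 10$.
\end{thm}

Call a line a \emph{$5$-line} of $P$ if it passes through two vertices of the
same $5$-hole in~$P$. A triangle with vertices in $P$ is \emph{occupied} if it
has a point of $P$ in its interior, and \emph{empty} otherwise.
Theorem~\ref{thm:main} is a quick consequence of the next statement.

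\begin{thm}\label{thm:lines}
Let $P$ be a set of $n$ points in general position in the plane. Then every
occupied triangle meets at least $(n-34)/11$ distinct $5$-lines of~$P$.
\end{thm}

The shortest earlier proof of a superlinear bound that we know is that of the
preliminary estimate $\Omega(n^{4/3})$ in~\cite[Theorem~3.2]{AS}. It peels $P$
into convex layers, assigns $5$-holes to points, and bounds how often a hole is
assigned within one layer. It then shows that the points sharing a hole split
into boundedly many sets in convex position, and repeats the count inside the
convex hull of one of these sets. The proof in~\cite{Ni26} combines a structure
theory of the convex chains visible from an edge with a bound in terms of the
numbers of boundary and interior points.

We keep two elementary facts that are common to both papers, and prove them as
Lemmas~\ref{lem:pair} and~\ref{lem:extend}. Everything else is replaced by one
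union bound and the pigeonhole principle. In particular, we use no layers, no
multiplicity estimates, and no separate bound for sets with a large convex
hull. The new idea is to count $5$-lines and to cut $P$ along them. The nearest
precursor of Theorem~\ref{thm:lines} is a step in the proof
of~\cite[Theorem~2.1]{AS}, where a line through two vertices of a hole is
forced to cross one of two given edges of a layer. The sampling is the standard
$\varepsilon$-net argument~\cite{Cl,HW}, and the final count of $5$-holes inside
a larger hole also occurs in~\cite{ABH}.

From now on, $P$ is a finite planar set in general position. We write
$\overline{ab}$ for the line through $a$ and $b$, and $\triangle(a,b,c)$ for
the closed triangle spanned by $a,b,c$. An \emph{island} of $P$ is the
intersection of $P$ with a convex set. Holes in an island are clearly holes
in~$P$.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from
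Theorem~\ref{thm:lines}. The two lemmas are in Section~\ref{sec:prelim}, and
Section~\ref{sec:lines} combines them into a proof of Theorem~\ref{thm:lines}.
Section~\ref{sec:final} collects remarks on which the proof does not depend.

%=====================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n$ be large and suppose that some set $P$ of $n$ points has at most
$n^{4/3}$ $5$-holes. Then $P$ has at most $10n^{4/3}$ $5$-lines, and by
Harborth's Theorem it has at least one. By Theorem~\ref{thm:lines}, each
occupied triangle meets at least $n/12$ of them.

Pick $t:=\lceil 360\,n^{1/3}\ln n\rceil$ of the $5$-lines independently and
uniformly at random. A given occupied triangle is missed by all of them with
probability at most
\[
\Bigl(1-\frac{1}{120\,n^{1/3}}\Bigr)^{t}\le e^{-3\ln n}=n^{-3}.
\]
There are fewer than $n^3$ triangles, so we can fix a choice in which every
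occupied triangle meets a chosen line.

The chosen lines contain at most $2t$ points of $P$, and they divide the rest of
the plane into at most $1+t+\binom t2\le t^2$ open convex cells. Hence some cell
contains
\[
k\ge \frac{n-2t}{t^2}=\Omega\bigl(n^{1/3}/\log^2 n\bigr)
\]
points of~$P$. No occupied triangle fits inside a cell, so these $k$ points are
in convex position. They also form an island, and thus any five of them form a
$5$-hole in~$P$. This gives $\binom k5=\Omega(n^{5/3}/\log^{10}n)$ $5$-holes,
which is more than $n^{4/3}$ for large~$n$, a contradiction.

The second assertion follows because $\log^{4/5}n=O(n^{1/3})$ and because
$h_5(n)\ge1$ for the finitely many remaining values $n\ge10$. \qed

%=====================================================================
\section{Preliminaries for the proof of Theorem~\ref{thm:lines}}
\label{sec:prelim}

Fix a point $p\in P$. A \emph{wedge at $p$} is a closed angular region with apex
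$p$ and angle less than~$\pi$. Points $p_1,\dots,p_k$ are \emph{consecutive
around $p$} if they are exactly the points of $P\setminus\{p\}$ in some wedge
at~$p$, listed clockwise. A wedge is convex with or without its apex, which
gives the following.

\begin{obs}\label{obs:island}
If $p_1,\dots,p_k$ are consecutive around $p$ and $1\le i<j\le k$, then
$\{p_i,\dots,p_j\}$ and $\{p,p_i,\dots,p_j\}$ are islands of~$P$. In particular,
$\triangle(p,p_i,p_{i+1})$ is empty.
\end{obs}

The first lemma is a variant of~\cite[Lemma~2.2]{AS}
and~\cite[Theorem~3]{Ni26}. We adapt the pigeonhole argument of~\cite{AS},
spending one more point so that Harborth's Theorem is applied only once.

\begin{lem}\label{lem:pair}
Let $p_1,\dots,p_{11}$ be consecutive around~$p$. Then some $5$-hole in $P$ has
two vertices $a,b\in\{p,p_1,\dots,p_{11}\}$ such that either $p\in\{a,b\}$ or
$\triangle(p,a,b)$ is empty.
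\end{lem}

\begin{proof}
Assume first that $p_{i+1}\in\triangle(p,p_i,p_{i+2})$ for $i=1,2,3$. Then the
path $p_1p_2p_3p_4p_5$ crosses a wedge at $p$ in angular order and turns away
from $p$ at each inner vertex, so it is a convex chain. By
Observation~\ref{obs:island}, its vertices form a $5$-hole and we can take
$a=p_1$ and $b=p_2$.

Otherwise $\triangle(p,p_i,p_{i+2})$ is empty for some $i\le3$. In each of the
four groups
\[
\{p_i,p_{i+1},p_{i+2}\},\qquad \{p_{i+3},p_{i+4}\},\qquad
\{p_{i+5},p_{i+6}\},\qquad \{p_{i+7},p_{i+8}\},
\]
any two points then span an empty triangle with~$p$. The groups together with
$p$ form an island of ten points, which contains a $5$-hole by Harborth's
Theorem. This hole either contains $p$ or has two vertices in the same group.
\end{proof}

The second lemma extends an empty triangle to a $5$-hole. The same construction
is used in the proofs of~\cite[Theorem~2.1]{AS} and~\cite[Theorem~1]{Ni26}.

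\begin{lem}\label{lem:extend}
Let $q,a,b,r$ be four points of $P\setminus\{p\}$ that lie in this angular order
in a wedge at~$p$. If $\triangle(p,a,b)$ is empty and $p,q,r$ lie on the same
side of $\overline{ab}$, then some $5$-hole in $P$ contains $p$, $a$, and~$b$.
\end{lem}

\begin{proof}
Among the points of $P\setminus\{p,a\}$ in $\triangle(p,q,a)$, let $q'$ be one
closest to $\overline{pa}$. Among the points of $P\setminus\{p,b\}$ in
$\triangle(p,b,r)$, let $r'$ be one closest to $\overline{pb}$. The pentagon
$pq'abr'$ is the union of the empty triangles $\triangle(p,q',a)$,
$\triangle(p,a,b)$, and $\triangle(p,b,r')$, so it remains to see that its
interior angles are less than~$\pi$. The angles at $q'$ and $r'$ are angles of
triangles. The angle at $p$ lies within the wedge. The angles at $a$ and $b$ are
less than $\pi$ because $q'$ and $r'$ lie on the same side of $\overline{ab}$
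as~$p$.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm:lines}}\label{sec:lines}

Let $T$ be an occupied triangle and let $p\in P$ lie in its interior. The rays
from $p$ through the vertices of $T$ divide the plane into three wedges, whose
interiors contain the other $n-4$ points of~$P$. In each wedge, we split these
points into \emph{blocks} of eleven points consecutive around~$p$, leaving at
most ten unused. This gives at least $(n-34)/11$ disjoint blocks.

For each block $B$ we find a $5$-line that meets $T$ and passes through two
points of $B\cup\{p\}$. This suffices, since by general position different
blocks give different lines.

Apply Lemma~\ref{lem:pair} to $B$ to obtain $a$ and~$b$. If the $5$-line
$\overline{ab}$ meets $T$, we take it. Otherwise $T$ lies strictly on one side
of $\overline{ab}$. In particular $p\notin\{a,b\}$, so $\triangle(p,a,b)$ is
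empty. Let $q$ and $r$ be the vertices of $T$ on the boundary of the wedge
containing~$B$, named so that $q,a,b,r$ are in angular order. By
Lemma~\ref{lem:extend}, $\overline{pa}$ is a $5$-line, and it meets $T$ because
it contains~$p$. \qed

%=====================================================================
\section{Final Remarks}\label{sec:final}

\subsection{Using all the cells}

Section~\ref{sec:main} uses only the fullest cell, and the others give a little
more. Let $n$ be large and let $P$ have $n$ points, $h$ $5$-holes, and $m$
$5$-lines. There are $\lfloor n/10\rfloor$ disjoint $5$-holes, so
$n-9\le m\le 10h$. The same sampling shows that $t:=\lceil 36(m/n)\ln n\rceil$
lines suffice to meet all occupied triangles.

If $t^2>n/20$, then $m=\Omega(n^{3/2}/\log n)$. Otherwise put
$k:=n/(4t^2)\ge5$. At most $n/2$ points lie on the lines, and at most $n/4$ lie
in cells with fewer than $k$ points. Each remaining point belongs to a hole of
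size at least~$k$, so it is in $\Omega(k^4)$ $5$-holes and on $\Omega(k)$
$5$-lines. Thus $h=\Omega(nk^4)$ and $m=\Omega(nk)$, where
$k=\Omega(n^3/(m\log n)^2)$. Using $m\le 10h$, we obtain in both cases
\[
h=\Omega\bigl(n^{13/9}/\log^{8/9}n\bigr)
\qquad\text{and}\qquad
m=\Omega\bigl(n^{4/3}/\log^{2/3}n\bigr).
\]

The estimate for $m$ carries over to $4$-holes. Rotate $P$ so that its
$x$-coordinates are distinct, and let $\gamma$ be the number of vertices of its
convex hull. Let $g$ be the number of $4$-holes that arise from a $5$-hole by
deleting a neighbor of its leftmost vertex. Garc\'ia~\cite{Ga} proved that $P$
has exactly $n^2/2-7n/2+\gamma+3+g$ $4$-holes; see also~\cite[Section~3]{ABH}.
Applied to the mirror image of $P$, this identity shows that $g$ does not change
if ``leftmost'' is replaced by ``rightmost''. Two vertices of a $5$-hole cannot
be the two neighbors of both its leftmost and its rightmost vertex, so they lie
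together in one of these at most $2g$ $4$-holes. Hence $m\le12g$ and
\[
h_4(n)\ge \frac{n^2}{2}+\Omega\bigl(n^{4/3}/\log^{2/3}n\bigr).
\]
The corresponding second term in~\cite[Theorem~3]{ABH} is
$\Omega(n\log^{3/4}n)$.

\subsection{Necessity of the assumption in Theorem~\ref{thm:lines}}

An empty triangle may avoid every $5$-line. For a small $\varepsilon>0$, place
three points on the arc $y=-1-\varepsilon x^2$ and $n-3$ points on the arc
$y=1+\varepsilon x^2$, where $0\le x\le1$. Three points of one arc and one point
of the other are never in convex position, so every $5$-hole lies on the upper
arc. All $5$-lines therefore pass above the triangle spanned by the three lower
points.

%=====================================================================
\end{document}
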